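\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,cite,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\intA}{A^{\circ}}
\begin{document}

\begin{center}
{\LARGE\bf Exact Microscopic Wedges\\[4pt] for Arbitrary Subregions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\centerline{\bf ABSTRACT}
\vskip.2cm

We determine which local fields of higher spin gravity on AdS$_4$ can be reconstructed from a spatial subregion of the free $O(N)$ vector model, in the vacuum. The subregion may have any shape and any number of components. For a compact subregion, a bulk field can be reconstructed precisely where it is spacelike from all geodesics with both endpoints outside the subregion. The answer is the same for the scalar and for the curvature of every spin. Outside this wedge the smallest possible reconstruction error is independent of $N$. At equal time the wedge lies between the causal wedge and the Ryu-Takayanagi wedge. It can reach arbitrarily far beyond the first, it is smaller than the second for a strip, and it never connects disjoint disks. Complementary recovery of local bulk fields holds only when the entangling curve is a circle or a line.

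\newpage

\section{Introduction}

Bilocal holography \cite{DJ,KJJR} uses collective field theory \cite{JS} to build the higher spin dual \cite{KP,SS} of the free $O(N)$ vector model out of the singlet operators of the conformal field theory (CFT). Since the bulk fields are explicit CFT operators, one can ask which of them belong to a given boundary subregion and hope to answer by calculation. In theories with an Einstein gravity dual the corresponding answer is the entanglement wedge \cite{Wall,DHW}, bounded by the Ryu-Takayanagi (RT) surface \cite{RT}. It is obtained there from an entropy formula.

We work with the model in $2+1$ dimensions. The question was taken up in \cite{QEC,MEW}, where a bilocal made of two wave packets is placed at a point of the geodesic joining its endpoints. The bilocals of a light front strip then sweep out a half cylinder, and those of an equal time disk sweep out a half ball. The light front analysis has been developed further in \cite{BR}, and a covariant wave packet analysis for an interval in two dimensions is given in \cite{Garg}. These arguments locate the image of a bilocal. To reconstruct a local bulk field of definite spin one must solve the inverse problem, and to know that a wedge is the right one it must also be shown that nothing outside it can be reconstructed. As far as we know, this has not been done for any spatial region other than a disk and its conformal images.

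Our aim is to solve this problem for every shape. Let $A$ be a compact subregion of a boundary Cauchy surface and let $A^c$ be its complement in that surface. We prove that a local bulk field is reconstructible from $A$ on an open set if and only if that set lies in
\be
W(A)=\text{interior of }\Big\{X:\begin{array}{l}X\text{ is spacelike from every geodesic}\\ \text{with both endpoints in }A^c\end{array}\Big\}.\label{intro}
\ee
On the time symmetric slice this says that every geodesic through $X$, and through the points near $X$, must have {\it at least one} endpoint in $A$. The wave packet rule asks for {\it some} geodesic through $X$ with {\it both} endpoints in $A$. The two rules agree for a disk, so that the half ball of \cite{MEW} becomes an exact operator statement with a converse. For every region that is not round they disagree.

In Section \ref{algebras} we describe the large $N$ algebra of a subregion and show that its commutant is generated by the bilocals of the complement. Reconstruction is thereby reduced to the vanishing of a commutator. In Section \ref{holography} we evaluate this commutator for all spins at once, derive (\ref{intro}), and show that arbitrary operators of the finite $N$ theory do no better. Section \ref{equaltime} works out the geometry at equal time, compares it with the causal and RT wedges, and proves that only round regions have an algebra that can be generated by local bulk fields. Section \ref{conclusions} contains our conclusions. Two appendices supply the Gaussian integrals and the facts about real subspaces that we use.

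Several ingredients come from earlier work. Bilocal precursors were localized in a Rindler wedge of a two dimensional vector model in \cite{MPR,FJK}, and \cite{FJK} raises the question of disconnected regions. Doubts about subregion duality in the thermal vector model were expressed in \cite{JY}. The formulation of subregion duality through large $N$ algebras is due to \cite{LL1,LL2}, where Haag duality is argued for from the bulk. We obtain it on the boundary, from results of Araki \cite{Araki} and a tensor product lemma \cite{LMR}. That a bilocal sources higher spin fields along a geodesic was shown in \cite{DN,LN}, and is related to the geodesic description of OPE blocks \cite{Czech}. Our commutator is a Lorentzian counterpart of that result. The new results are the exact wedge and its consequences.

\section{The algebra of a subregion}\label{algebras}

This section concerns the CFT alone. We first set up the large $N$ bilocal in variables suited to the bulk, and then find the commutant of the algebra of a subregion. The metric has signature $(-++)$, boundary points are $x=(t,\vec x)$, and $\Omega$ is the vacuum.

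\subsection{Large $N$ bilocals}

A future directed null momentum is the square of a real spinor $u\in\R^2$,
\be
p(u)=(u_1^2+u_2^2,\;u_1^2-u_2^2,\;2u_1u_2),\qquad
p(u)\cdot x=u^T\hat x\,u,\qquad
\hat x=\begin{pmatrix}-t+x^1&x^2\\x^2&-t-x^1\end{pmatrix}.
\ee
Note that $\det\hat x=-x\cdot x$. The free fields are
\be
\phi^a(x)=\frac1{2\pi}\int d^2u\,\big[e^{ip(u)\cdot x}a^a(u)+{\rm h.c.}\big],
\ee
with $[a^a(u),a^{b\dagger}(v)]=\frac12\delta^{ab}[\delta(u-v)+\delta(u+v)]$. The one particle space $\mathfrak h$ of a single field consists of the even square integrable functions of $u$. Smearing the field with a real test function $f$ and acting on $\Omega$ produces a vector $\psi_f\in\mathfrak h$.

We normalize the bilocal fluctuation as
\be
\eta(x_1,x_2)=\frac1{\sqrt{2N}}\sum_{a=1}^N:\phi^a(x_1)\phi^a(x_2):\;.
\ee
For every $N$, the two particle singlet states form the symmetric product $\mathcal H=\mathfrak h\otimes_s\mathfrak h$, and the smeared bilocal $\eta(f,g)$ creates the state $\psi_f\otimes_s\psi_g=\frac12(\psi_f\otimes\psi_g+\psi_g\otimes\psi_f)$. Connected $n$ point functions of $\eta$ are proportional to $N^{1-n/2}$. At large $N$ the bilocal is therefore a free field with one particle space $\mathcal H$. Writing $w=(u,v)\in\R^4$,
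\be
\eta(x_1,x_2)=\frac1{4\pi^2}\int d^4w\,\big[e^{ip(u)\cdot x_1+ip(v)\cdot x_2}\alpha(w)+{\rm h.c.}\big],\qquad
[\alpha(w),\alpha^\dagger(w')]=\frac18\sum_{\gamma\in\Gamma}\delta(w-\gamma w').\label{etamodes}
\ee
Here $\Gamma$ is the group of order eight generated by $v\to-v$ and $u\leftrightarrow v$, and $\alpha(\gamma w)=\alpha(w)$. Each $\Psi\in\mathcal H$ defines a Hermitian operator $\eta[\Psi]$, linear in the oscillators, with
\be
\eta[\Psi]\,\Omega=\Psi,\qquad \big[\eta[\Psi],\eta[\Xi]\big]=2i\,{\rm Im}\langle\Psi,\Xi\rangle .
\ee

\subsection{Subregions and commutants}

By a subregion we mean a closed subset $A$ of a smooth spacelike Cauchy surface $\Sigma$, with non-empty interior $\intA$ and non-empty complement $A^c=\Sigma\setminus A$. We assume either that $A$ is compact, or that $\Sigma$ is the plane $t=0$. No regularity of the edge of $A$ is required. The open set of points spacelike from $A$ is denoted $A'$. It is the domain of dependence of $A^c$.

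For an open spacetime region $V$, let $\kk(V)\subset\mathfrak h$ be the closed {\it real} span of the $\psi_f$ with $f$ supported in $V$. Let $\kk(A)$ be the intersection of the $\kk(V)$ over all neighbourhoods $V$ of $A$. For either kind of region, the bilocals with both ends in the region give the real subspace and the algebra
\be
\KK=\text{closed real span of }\{\psi\otimes_s\chi:\psi,\chi\in\kk\},\qquad
\cA=\{e^{i\eta[\Psi]}:\Psi\in\KK\}''.
\ee
Bilocals joining different components of $A$ are included in $\cA(A)$. We say that $\eta[\Psi]$ is {\it reconstructible from $A$} if the unitaries it generates lie in $\cA(A)$.

The symplectic complement $\kk'$ of a real subspace $\kk$ is the set of $\chi$ with ${\rm Im}\langle\chi,\psi\rangle=0$ for all $\psi\in\kk$. The following two identities are proved in Appendix \ref{duality}:
\be
\kk(A)=\kk(A')',\qquad\qquad \KK(A)=\KK(A')'.\label{Kdual}
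\ee
The first is Haag duality for one free field. The second states that duality is inherited by pairs of fields. Araki's theorem \cite{Araki} says that the commutant of the algebra built on a closed real subspace is the algebra built on its symplectic complement. Consequently
\be
\cA(A)'=\cA(A')
\ee
for every subregion, and the following three conditions are equivalent:
\be
\eta[\Psi]\text{ is reconstructible from }A\;\;\Leftrightarrow\;\;\Psi\in\KK(A)\;\;\Leftrightarrow\;\;
\big[\eta[\Psi],\eta(x_1,x_2)\big]=0\text{ on }A'\times A'.\label{test}
\ee
This is what makes the problem tractable. We never have to find the smearing function that represents a bulk field in $A$. We only have to decide whether the complement can detect the field.

\section{Bilocal Holography for Local Fields}\label{holography}

The bulk is the Poincar\'e patch, with points $X=(x,Z)$, $Z>0$, and metric $(dx\cdot dx+dZ^2)/Z^2$. Its causal structure is that of half of four dimensional Minkowski space. We write $(X-Y)^2$ for the flat interval and $\bar X=(x,-Z)$ for the mirror image of $X$.

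\subsection{Higher Spin Gravity}

Localization is a meaningful question for gauge invariant fields. At large $N$ these are the scalar, the linearized Weyl spinors $C_{\beta_1\cdots\beta_{2s}}$ of spin $s=2,4,\ldots$, their conjugates and their derivatives. Their equations are conformally invariant. In frame components $C=Z^{s+1}\Phi$, where $\Phi$ obeys the flat space equation of a massless field of helicity $s$.

We use the spinor form of the Flato-Fronsdal map \cite{FF}, versions of which appear in \cite{Vas,KJRY,DN2}. Combine the two real spinors into $\lambda=u+iv$ and define a bulk momentum $P$ by
\be
P\cdot X=\lambda^\dagger\hat X\lambda=\big(p(u)+p(v)\big)\cdot x+2Z\,u^T\epsilon v,\qquad
\hat X=\hat x-iZ\epsilon,\qquad \epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\ee
The matrix $\hat X$ is Hermitian with determinant $-X^2$, and $P$ is null. The bulk fields are
\be
\Phi_{\beta_1\cdots\beta_{2s}}(X)=\int d^4w\;\lambda_{\beta_1}\cdots\lambda_{\beta_{2s}}\big[e^{iP\cdot X}\alpha(w)+e^{-iP\cdot X}\alpha^\dagger(w)\big],\qquad s=0,2,4,\ldots\label{bulk}
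\ee

Let us confirm that this is the usual dictionary. A derivative with respect to $\hat X$ brings down $\bar\lambda\lambda$, so the field equation follows from $\lambda^T\epsilon\lambda=0$ for $s>0$ and from $P^2=0$ for $s=0$. For the boundary value, contract all indices with a real spinor $\zeta$ and define a null vector $y$ by $\hat y=\zeta\zeta^T$, so that $(\zeta^Tu)^2=p(u)\cdot y$. At $Z=0$ only even powers of $v$ survive, and
\be
\zeta^{\beta_1}\cdots\zeta^{\beta_{2s}}\Phi_{\beta_1\cdots\beta_{2s}}\Big|_{Z=0}
=4\pi^2(-1)^{s/2}\sum_{k=0}^s(-1)^k\binom{2s}{2k}(y\cdot\partial_1)^{s-k}(y\cdot\partial_2)^k\,\eta(x_1,x_2)\Big|_{x_1=x_2=x}.
\ee
The right hand side is the spin $s$ primary current, up to normalization. The scalar also obeys $\partial_Z\Phi=0$ at $Z=0$, as required for $\Delta=1$. The field equations determine the solution from these boundary data, so (\ref{bulk}) are the curvatures of the standard reconstruction \cite{HKLL}.

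All spins can be treated together. Let $R=\sum_nR_n$ be a real polynomial in $w$, invariant under $\lambda\to i\lambda$, with $R_n$ homogeneous of degree $2n$. Define
\be
\cO_R(X)=\int d^4w\,\big[\tilde R(w)\,e^{iP\cdot X}\alpha(w)+{\rm h.c.}\big],\qquad \tilde R=\sum_ni^nR_n .\label{OR}
\ee
Because $s$ is even, the Hermitian and anti-Hermitian parts of any component of (\ref{bulk}) are multiples of fields of this form. A derivative $\partial_\mu$ replaces $R$ by $P_\mu R$. Conversely, an invariant monomial in $\lambda$ and $\bar\lambda$ has degrees differing by a multiple of four, so it represents a derivative of some $\Phi$ or $\Phi^\dagger$. The $\cO_R$ are thus exactly the Hermitian constant coefficient combinations of the curvatures and their derivatives. Since $P^0=|w|^2$, smearing with a real bulk test function $F$ gives a normalizable state $\Psi_F=\cO_R(F)\Omega$, and $\cO_R(F)=\eta[\Psi_F]$.

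These fields are local in the bulk. As we check in Appendix \ref{gaussian},
\be
[\cO_R(X),\cO_{R'}(Y)]=0\qquad\text{wherever }(X-Y)^2\neq0\text{ and }(X-\bar Y)^2\ne0.\label{bulklocal}
\ee

\subsection{The bulk to bilocal commutator}

Set $\xi_1=x-x_1$ and $\xi_2=x-x_2$. The substitution $\lambda\to i\lambda$ belongs to $\Gamma$, leaves the integrand of (\ref{OR}) unchanged, and exchanges $p(u)$ with $p(v)$. All terms in the sum over $\Gamma$ in (\ref{etamodes}) therefore contribute equally, and
\be
\langle\cO_R(X)\,\eta(x_1,x_2)\rangle=\frac1{4\pi^2}\int d^4w\,\tilde R(w)\,e^{iw^TMw},\qquad
M=\begin{pmatrix}\hat\xi_1&Z\epsilon\\-Z\epsilon&\hat\xi_2\end{pmatrix}.\label{wightman}
\ee
The matrix $M$ is real and symmetric. Its determinant is
\be
Q(X;x_1,x_2)=\xi_1^2\,\xi_2^2+2Z^2\,\xi_1\cdot\xi_2+Z^4=I_1I_2-Z^2(x_1-x_2)^2,\qquad I_j=\xi_j^2+Z^2,\label{Q}
\ee
where $\xi_j^2=\xi_j\cdot\xi_j$. The integral is evaluated in Appendix \ref{gaussian}. If $Q\ne0$ and $M$ has $n_-$ negative eigenvalues, it gives
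\be
[\cO_R(X),\eta(x_1,x_2)]=\frac i2\,\sin\Big(\frac{\pi n_-}2\Big)\,\frac{r(M)}{\sqrt{|Q|}},\qquad
r(M)=\exp\Big(-\frac14\partial_w^TM^{-1}\partial_w\Big)R\,\Big|_{w=0}.\label{comm}
\ee
Here $r$ is a real rational function of $X,x_1,x_2$. The appendix also shows that it is not identically zero unless $R=0$. All dependence on the spin sits in $r$. The support is controlled by $Q$, whose sign is $(-1)^{n_-}$, and we obtain the following criterion.

\begin{quote}
{\bf Commutator criterion.} {\it Let $R\ne0$, let $U$ be open in the bulk and let $V$ be open in the boundary. Then $[\cO_R(X),\eta(x_1,x_2)]$ vanishes on $U\times V\times V$ if and only if $Q>0$ everywhere on $U\times V\times V$.}
\end{quote}

If $Q>0$ then $n_-$ is even and (\ref{comm}) vanishes. For the converse, suppose that $Q\le0$ at some point. We claim that $Q<0$ at a nearby point. Only the case $Q=0$ needs an argument. Regard $Q$ as a polynomial in $\xi_1$, with $X$ and $x_2$ fixed. We have $\xi_2\neq0$, since otherwise $Q=Z^4$. If $\xi_2^2\ne0$, the Hessian is a non-zero multiple of the Minkowski metric and so is indefinite. If $\xi_2^2=0$, the polynomial is linear and not constant. In neither case does it have a local minimum, which proves the claim. On the open set where $Q<0$ the sine in (\ref{comm}) is $\pm1$, and the rational function $r$ cannot vanish on an open set. The commutator is therefore non-zero.

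The sign of $Q$ has a direct meaning. For spacelike separated $x_1,x_2$ with $\ell^2=(x_1-x_2)^2$, consider the circle
\be
Y(\vartheta)=\big(x_1\cos^2\vartheta+x_2\sin^2\vartheta,\;\ell\sin\vartheta\cos\vartheta\big),\qquad0\le\vartheta\le\pi .\label{geodesic}
\ee
The half with $\vartheta\le\pi/2$ is the AdS geodesic from $x_1$ to $x_2$, endpoints included. The other half is its mirror image. For $x_1=x_2$ it shrinks to a point. Expanding the square gives
\be
(X-Y(\vartheta))^2=I_1\cos^2\vartheta+I_2\sin^2\vartheta-2Z\ell\sin\vartheta\cos\vartheta .\label{form}
\ee
This is a quadratic form in $(\cos\vartheta,\sin\vartheta)$, and its determinant is $Q$. Hence $Q>0$ exactly when (\ref{form}) has no zero, that is, when no light ray, direct or reflected at the boundary, joins $X$ to the geodesic. A mirror point is never closer to $X$ than the original point, so the form is positive definite exactly when $X$ is spacelike from the whole geodesic.

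\subsection{Holography}\label{main}

For a subregion $A$ define
\be
W(A)=\text{interior of }\{X:\;Q(X;x_1,x_2)>0\text{ for all }x_1,x_2\in A^c\}.\label{W}
\ee
This is our main result.

\begin{quote}
{\bf Reconstruction theorem.} {\it Let $A$ be a subregion, $U$ an open set in the bulk, and $R\neq0$. The operators $\cO_R(F)$ are reconstructible from $A$ for all real test functions $F$ supported in $U$ if and only if $U\subset W(A)$.}
\end{quote}

Suppose first that they are reconstructible. By (\ref{test}) the commutator vanishes on $U\times A'\times A'$. The commutator criterion gives $Q>0$ on this set. Since $A^c\subset A'$ and $U$ is open, $U\subset W(A)$.

Now suppose that $U\subset W(A)$. Take $F$ supported in $U$ and $f,g$ supported in $A'$. The solutions of the wave equation defined by $f$ and $g$ have Cauchy data in a compact set $S\subset A^c$. We know that $Q>0$ on ${\rm supp}\,F\times S\times S$. By compactness it stays positive when $S$ is thickened to a small spacetime neighbourhood $V$. By the time slice property, recalled in Appendix \ref{duality}, we can replace $f$ and $g$ by test functions supported in $V$ without changing $\psi_f$ and $\psi_g$. Then (\ref{comm}) gives $[\cO_R(F),\eta(f,g)]=0$. By (\ref{test}), $\cO_R(F)$ is reconstructible from $A$. This completes the proof.

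The wedge does not depend on $R$. If a single component of a single curvature can be reconstructed on an open set, then the entire tower can be reconstructed there.

It remains to recover (\ref{intro}). If $Q>0$ for all pairs in $A^c$, then $I_1I_2>0$ for all pairs, so $I_1$ has one sign on all of $A^c$. When $A^c$ is unbounded this sign is positive, because the causal future and past of $x$ meet $\Sigma$ in a compact set. The form (\ref{form}) is then positive definite, and (\ref{W}) becomes (\ref{intro}). This covers every compact $A$, as well as strips and half planes. When $A^c$ is bounded, the negative sign adds points in the far future and past, lying inside the reflected light cones of all the geodesics.

\subsection{Finite $N$}\label{finiteN}

We defined $\cA(A)$ using bilocals. One might hope that multi-trace operators, or a recovery map built at finite $N$, would reach further. They do not.

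Let $\mathcal M_N(A)$ be the $O(N)$ invariant part of the von Neumann algebra generated by the fields $\phi^a$ smeared with vectors in $\kk(A)$. The state $\Psi_F\in\mathcal H$ makes sense at every $N$. Any reconstruction of the Hermitian operator $\cO_R(F)$, on any code subspace containing the vacuum, must in particular produce a Hermitian operator that creates this state. This requirement was also used in \cite{FJK}. For every $N\ge1$ and every $\Psi\in\mathcal H$ we claim that
\be
\inf_{T=T^\dagger\in\mathcal M_N(A)}\|T\Omega-\Psi\|={\rm dist}\big(\Psi,\KK(A)\big).\label{error}
\ee

To prove this, write $\phi^a[\psi]$ for the field smeared with $\psi\in\mathfrak h$, and set
\be
B_\psi=\frac{1}{\sqrt{2N}}\sum_a\big(\phi^a[\psi]^2-\|\psi\|^2\big).
\ee
This is a self-adjoint $O(N)$ invariant operator with $B_\psi\Omega=\psi\otimes\psi\in\mathcal H$. By polarization, the vectors $\psi\otimes\psi$ with $\psi\in\kk$ span $\KK$ over the reals.

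For $\psi\in\kk(A')$, the operator $B_\psi$ commutes with $T$, so ${\rm Im}\langle T\Omega,\psi\otimes\psi\rangle=0$. The projection of $T\Omega$ onto $\mathcal H$ therefore lies in $\KK(A')'=\KK(A)$. This shows that the left side of (\ref{error}) is at least the right side. For $\psi\in\kk(A)$, the bounded spectral truncations $T_n$ of $B_\psi$ are Hermitian elements of $\mathcal M_N(A)$, and $T_n\Omega\to\psi\otimes\psi$. Every vector of $\KK(A)$ is thus a limit of vectors $T\Omega$, which gives the opposite inequality.

The right side of (\ref{error}) does not involve $N$. It vanishes for all $\Psi_F$ with $F$ supported in $W(A)$. Any open set not contained in $W(A)$ supports an $F$ for which it is a fixed positive number.

\section{Equal Time Wedges}\label{equaltime}

We now take $\Sigma$ to be the plane $t=0$. The bulk slice $t=0$ is hyperbolic space $\mathbb H^3$. For an open set $B$ in the plane, let $G(B)\subset\mathbb H^3$ be the union of the geodesics with both endpoints in $B$. It is an open set.

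On this slice $Q=(\vec\xi_1\cdot\vec\xi_2+Z^2)^2+(\vec\xi_1\times\vec\xi_2)^2$, which vanishes only when $X$ is on the geodesic. A point at positive Euclidean distance from $G(A^c)$ stays spacelike from it under small displacements in space and time. The equal time section of the wedge is therefore
\be
W_0(A)=\mathbb H^3\setminus\overline{G(A^c)}.\label{W0}
\ee
For unbounded $A^c$, the full wedge consists of the points for which $|t|$ is less than the Euclidean distance from $(\vec x,Z)$ to $G(A^c)$.

\subsection{Comparison with the causal and RT wedges}

Add the point at infinity to make the boundary a sphere. A point $X=(\vec x,Z)$ defines an antipodal map $\iota_X$ of this sphere, which exchanges the two ends of each geodesic through $X$:
\be
\iota_X(\vec y)=\vec x-Z^2\,\frac{\vec y-\vec x}{|\vec y-\vec x|^2}.\label{iota}
\ee
Let $\bar A$ be the closure of $A^c$ in the sphere. Geodesics depend continuously on their endpoints, and the sphere is compact, so (\ref{W0}) is equivalent to
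\be
X\in W_0(A)\qquad\Leftrightarrow\qquad\bar A\cap\iota_X(\bar A)=\emptyset.\label{antipodal}
\ee
In the language of error correction, the fields near $X$ survive an erasure exactly when the closure of the erased set contains no two points that are antipodal as seen from $X$. In particular, $A$ must fill more than half of the sky of $X$. On the other hand, erasing two arbitrarily small antipodal disks is already fatal.

Let $C_0(A)$ be the equal time section of the causal wedge, which is the union of the open half balls over the disks contained in $A$. For $A$ with a smooth edge and a unique RT surface, let $E_0(A)$ be the open region that this surface cuts off. Then
\be
C_0(A)\subset W_0(A)\subset G(\intA),\qquad\qquad W_0(A)\subset E_0(A).\label{chain}
\ee

For the first inclusion, a geodesic with both endpoints outside a disk does not enter the half ball over that disk. For the second, let $X\in W_0(A)$. The sets $\bar A$ and $\iota_X(\bar A)$ are closed, disjoint and non-empty, so they cannot cover the connected sphere. What remains is a non-empty open set, invariant under $\iota_X$, whose finite points lie in $\intA$. It contains the two ends of a geodesic through $X$.

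For the third inclusion we use the nesting property of RT regions \cite{Wall,Headrick}: a smaller boundary region has a smaller bulk region. Let $X\in W_0(A)$ and suppose that $X\in E_0(\bar A)$. The map $\iota_X$ extends to an isometry of $\mathbb H^3$ fixing $X$, so also $X\in E_0(\iota_X\bar A)$. By (\ref{antipodal}) and nesting, this region is contained in $E_0(A)$. That is impossible, since $E_0(A)$ and $E_0(\bar A)$ lie on opposite sides of one surface. So $W_0(A)$ misses $E_0(\bar A)$, and since it is open it lies in $E_0(A)$.

\subsection{Examples}

{\bf Convex regions.} Let $A$ be compact and convex. For $\vec x\in\intA$, let $\rho(\vec n)$ be the distance from $\vec x$ to the edge along the unit vector $\vec n$. By (\ref{iota}), the ends of a geodesic through $(\vec x,Z)$ lie in opposite directions from $\vec x$, at distances whose product is $Z^2$. For a given $\vec n$ both can be placed outside $A$ exactly when $Z^2>\rho(\vec n)\rho(-\vec n)$. If $\vec x\notin A$, there is a line through $\vec x$ that misses $A$, and all points above $\vec x$ belong to $G(A^c)$. Hence
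\be
W_0(A)=\Big\{(\vec x,Z):\;\vec x\in\intA,\quad Z^2<\min_{\vec n}\rho(\vec n)\rho(-\vec n)\Big\}.\label{convex}
\ee
For a disk of radius $\rho_0$ centred at the origin, the product equals $\rho_0^2-|\vec x|^2$ for every chord. We recover the half ball of \cite{MEW}.

For an equilateral triangle with inradius $\rho_0$, take $\vec x$ at the centre and let $\varphi\in[0,\pi/3]$ be the angle between $\vec n$ and the normal to a side. Then
\be
\rho(\vec n)\rho(-\vec n)=\frac{\rho_0^2}{\cos\varphi\,\cos(\pi/3-\varphi)}\ge\frac43\rho_0^2,
\ee
with equality at $\varphi=\pi/6$. The wedge reaches the depth $2\rho_0/\sqrt3$, while the causal wedge ends at $\rho_0$. Even a triangle reconstructs fields beyond its causal wedge.

{\bf The strip.} For $|x^1|\le L/2$, the causal wedge is the half cylinder $(x^1)^2+Z^2<L^2/4$. Each point outside its closure lies on a semicircle perpendicular to the strip, centred at $x^1=0$, with both ends in $A^c$. So $W_0(A)$ is this half cylinder, of depth $L/2$. The RT surface reaches the depth \cite{RT}
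\be
Z_*=\frac{\Gamma(1/4)}{2\sqrt\pi\,\Gamma(3/4)}\,L\approx0.83\,L .
\ee
No local field between the two surfaces can be reconstructed from the strip.

{\bf Disjoint regions.} Let $A$ be a union of finitely many disjoint closed Jordan domains $A_1,\ldots,A_m$. Then
\be
W_0(A)=W_0(A_1)\cup\cdots\cup W_0(A_m).\label{noconn}
\ee
The right side is contained in the left by (\ref{W0}). For the converse, let $X\in W_0(A)$. The set $\bar A$ is connected, and $\iota_X(\bar A)$ is disjoint from it. So $\iota_X(\bar A)$ lies in the interior of one domain, say $A_1$. Equivalently, $\iota_X(\bar A)$ is disjoint from $\bar A_1$, the closure of the complement of $A_1$. Applying $\iota_X$, we see that the connected set $\iota_X(\bar A_1)$ is disjoint from $\bar A$. It too lies in the interior of a single domain, and this must be $A_1$ because $\iota_X(\bar A_1)\supset\iota_X(\bar A)$. By (\ref{antipodal}), $X\in W_0(A_1)$.

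Two nearby disks have a connected RT region \cite{Fonda}. Here the wedge stays disconnected however close they come, although $\cA(A)$ contains all the bilocals that join them.

{\bf A perforated boundary.} Fix $X$ and $0<\delta<\pi/2$. Choose a finite set on the sky of $X$ that comes within an angle $\delta$ of every direction and contains no antipodal pair. Remove a sufficiently small open disk around each of its points and let $A$ be what is left. By (\ref{antipodal}), $X\in W_0(A)$. Every disk in $A$ has angular radius less than $\delta$, so the hyperbolic distance from $X$ to $C_0(A)$ is at least $\log\cot(\delta/2)$. The wedge can extend arbitrarily far beyond the causal wedge.

\subsection{Complementary recovery}

In this subsection $A$ is the closure of its interior. We call $A$ round if it is a disk, a half plane or the exterior of a disk. Define the open set
\be
S(A)=G(\intA)\cap G(A^c).
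\ee
By (\ref{W0}), a local field in $S(A)$ is reconstructible neither from $A$ nor from the closure of its complement. For round $A$ the two sets $G$ are the two sides of a totally geodesic surface, $S(A)$ is empty, and the two wedges fill the slice apart from that surface. No other shape behaves in this way.

\begin{quote}
{\bf Rigidity.} {\it If $A$ is not round, then $S(A)$ is not empty, and $\cA(A)$ is not generated by any collection of local bulk fields $\cO_R$ smeared over open sets.}
\end{quote}

Suppose that $S(A)$ is empty. If four points on a circle belong alternately to $\intA$ and $A^c$, the two geodesics they define cross. So no such four points exist. We count infinity as a point of $\intA$ or $A^c$ if a punctured neighbourhood of it belongs to that set. This creates no alternating quadruple, since such a point could be moved slightly along the circle. Now send a point of the edge of $A$ to infinity by a M\"obius map. The images $V_1$ and $V_2$ of $\intA$ and $A^c$ are unbounded open sets in the plane, and each is the complement of the closure of the other.

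Take $y,y'\in V_1$ and a sequence $q_n\in V_2$ tending to infinity. On the circle through $y$, $y'$ and $q_n$, the arc from $y$ to $y'$ that avoids $q_n$ converges to the straight segment. If the segment met the open set $V_2$, this arc would meet $V_2$ for large $n$, giving an alternating quadruple. The segment therefore lies in $\overline{V_1}$, and $\overline{V_1}$ is convex. By the same argument $\overline{V_2}$ is convex. Two convex sets with disjoint non-empty interiors are separated by a line. Since these two cover the plane, they are half planes, and $A$ is round.

For the second statement, let $A$ be not round and choose a small Euclidean ball $b\subset S(A)$. Suppose that $\cA(A)$ were generated by local bulk fields. By the reconstruction theorem they would all be located in $W(A)$. Since $b\subset G(A^c)$, equation (\ref{form}) shows that no point of $W(A)$ is null separated from a point of $b$ or of its mirror image. The same holds for the open domain of dependence $U$ of $b$, because every null line through a point of $U$ meets $b$. By (\ref{bulklocal}), the bulk scalar in $U$ would commute with $\cA(A)$, and so with all bilocals in the domain of dependence of $\intA$. But $b\subset G(\intA)$, so $Q$ vanishes for a point of $b$ and a pair of points of $\intA$. This contradicts the commutator criterion.

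\subsection{Comments on the holographic map}

The equal time coordinate map of \cite{MEW} sends a pair of wave packets with energies $p_1^0,p_2^0$ to the point (\ref{geodesic}) with $\cos^2\vartheta=p_1^0/(p_1^0+p_2^0)$. The images of the bilocals in $A$ thus fill $G(\intA)$. By (\ref{chain}) this set contains $W_0(A)$. By rigidity it is strictly larger whenever $A$ is the closure of its interior and is not round. For the equal time strip it is the whole slab $|x^1|<L/2$, of infinite depth.

The two regions answer different questions, as the light front map of \cite{KJJR,MEW} makes plain. There a bilocal with fixed endpoints is a bulk field at a fixed value of an auxiliary angle $\theta$, which is a superposition of infinitely many spins. To extract one spin we must integrate over $\theta$ at a fixed bulk point, and the endpoints then leave any strip. So the presence of the image of a bilocal at $X$ does not imply that a local field at $X$ is available. The light front strip itself lies in a null plane and is not one of the subregions of our theorem.

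There is also no conflict with \cite{DHW}, which starts from a relation between bulk and boundary relative entropies across the RT surface. Rigidity shows that the conclusion of that argument, with complementary geometric wedges, fails in the free vector model. Its hypothesis therefore cannot be carried over to this model for general shapes.

\section{Conclusions}\label{conclusions}

We have determined the local bulk content of the algebra of a general spatial subregion of the free $O(N)$ model. The results can be summarized as follows.
\begin{itemize}
\item[1.] The large $N$ bilocal algebras obey Haag duality for every subregion, connected or not.
\item[2.] The scalar and each higher spin curvature are reconstructible exactly on the wedge (\ref{W}). At equal time this is decided by the antipodal condition (\ref{antipodal}).
\item[3.] Outside the wedge the optimal error (\ref{error}) is the same at every $N$. No choice of singlet operators improves on the bilocals.
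\item[4.] The wedge lies between the causal and RT wedges. It can exceed the former by an arbitrarily large distance, it falls short of the latter for a strip, and it has no connected phase for disjoint Jordan domains.
\item[5.] For a region that is not round there is an open set of the bulk that neither the region nor its complement reconstructs, and the algebra of the region is not the algebra of a bulk region.
\end{itemize}

Points 1 and 5 together show that the boundary algebras of complementary regions are exactly each other's commutants, even though the bulk does not divide into two corresponding pieces. What fails is the geometric description of the split.

Some questions remain. Our proof of reconstruction goes through the commutant and does not supply a smearing function. An explicit one for a point beyond the causal wedge, for instance above the triangle, would be instructive. We have treated the vacuum and the linearized bulk fields, so thermal states and $1/N$ corrections to the bulk operators are not covered. At the critical fixed point, the tensor product structure behind (\ref{Kdual}) is no longer available and a new argument for duality is needed.

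Finally, in a free matrix model the single trace operators have any number of endpoints. It would be interesting to learn what replaces the antipodal condition there, and how the RT wedge is approached as the coupling is turned on.

\appendix

\section{Gaussian integrals}\label{gaussian}

We first compute $\det M$. A symmetric invertible $2\times2$ matrix $m$ satisfies $\epsilon^Tm^{-1}\epsilon=m/\det m$. The Schur complement formula therefore gives
\be
\det M=\det\hat\xi_1\,\det\Big(\hat\xi_2-\frac{Z^2}{\det\hat\xi_1}\hat\xi_1\Big).
\ee
Using $\det\hat x=-x\cdot x$ in both factors yields (\ref{Q}). The identity is polynomial, so it also holds when $\hat\xi_1$ is singular.

The integral (\ref{wightman}) is the distributional limit of the convergent integral with $M\to M+i\varepsilon$, which is the shift $t\to t-i\varepsilon$. For any real even polynomial $R$, Wick's theorem with covariance $\frac i2(M+i\varepsilon)^{-1}$ gives
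\be
\int d^4w\,\tilde R(w)\,e^{iw^T(M+i\varepsilon)w}=\pi^2\prod_{j=1}^4(\varepsilon-i\mu_j)^{-1/2}\;r(M+i\varepsilon).\label{gauss}
\ee
The $\mu_j$ are the eigenvalues of $M$ and the square roots are principal. The factor $i^n$ in $\tilde R$ combines with the factor $i^n$ from $n$ contractions to produce the real coefficients of $r$ in (\ref{comm}). Where $Q\ne0$ the limit $\varepsilon\to0$ is locally uniform and equals
\be
\pi^2\,e^{i\pi(4-2n_-)/4}\,|Q|^{-1/2}\,r(M).\label{limit}
\ee
The commutator of two Hermitian free fields is $2i$ times the imaginary part of their two point function. Since $\sin(\pi-\pi n_-/2)=\sin(\pi n_-/2)$, this proves (\ref{comm}).

Suppose that $r$ vanishes identically as a rational function of $X,x_1,x_2$. Then it also vanishes at complex $t$, and by (\ref{gauss}) the distribution (\ref{wightman}) is zero. A Fourier transform in $x_1$ and $x_2$ fixes $u$ and $v$ up to signs. As $R$ is even, we find
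\be
\tilde R(u,v)\,e^{2iZu^T\epsilon v}+\tilde R(u,-v)\,e^{-2iZu^T\epsilon v}=0
\ee
for all $Z>0$. The two exponentials are linearly independent when $u^T\epsilon v\neq0$, so $R=0$.

Lastly, the two point function of bulk fields is
\be
\langle\cO_R(X)\cO_{R'}(Y)\rangle=\frac12\int d^4w\,\tilde R(u,v)\Big[\tilde R'(u,v)^*\,e^{iP\cdot(X-Y)}+\tilde R'(u,-v)^*\,e^{iP\cdot(X-\bar Y)}\Big].
\ee
Complex conjugation replaces $R'_n$ by $(-1)^nR'_n$, so each term is of the form (\ref{gauss}) for a real even polynomial. Both diagonal blocks of $M$ are now equal, and (\ref{Q}) gives the determinants $[(X-Y)^2]^2$ and $[(X-\bar Y)^2]^2$. When these are non-zero they are positive, so (\ref{limit}) is real. This proves (\ref{bulklocal}).

\section{Duality for real subspaces}\label{duality}

We prove the two identities (\ref{Kdual}). The first goes back to \cite{Araki}. We include the argument because we allow an arbitrary closed set.

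A vector $\psi\in\mathfrak h$ determines, and is determined by, the real distributional solution of the wave equation $f\mapsto{\rm Im}\langle\psi,\psi_f\rangle$. We use the standard time slice property: a smooth solution with compactly supported Cauchy data on $\Sigma$ comes from a vector $\psi_g$, and $g$ can be chosen with support in any spacetime neighbourhood of the data.

Every compact subset of $A'$ is spacelike from some neighbourhood of $A$. Locality then gives $\kk(A)\subset\kk(A')'$. Conversely, let $\psi\in\kk(A')'$, so that its solution vanishes on $A'$, and let $V$ be a neighbourhood of $A$. Suppose first that $A$ is compact. Average $\psi$ over spacetime translations with a smooth approximate delta function. The resulting vectors converge to $\psi$. Their solutions are smooth, with Cauchy data supported in compact neighbourhoods of $A$ that shrink to $A$. By the time slice property they eventually belong to $\kk(V)$. Hence $\psi\in\kk(V)$ for every $V$, as required.

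If $\Sigma$ is the plane $t=0$ and $A$ is unbounded, we first cut off the Cauchy data. The norm of $\mathfrak h$ is equivalent to the homogeneous Sobolev norm of $\dot H^{1/2}(\R^2)\oplus\dot H^{-1/2}(\R^2)$ on the data. Multiplication by a smooth compactly supported function $\chi(\vec x/L)$, equal to one near the origin, is bounded on these spaces, with a bound that is independent of $L$ by scaling. Compactly supported smooth functions are dense, so the cut off data converge to those of $\psi$ as $L\to\infty$. They are supported in a compact subset of $A$, and the previous argument applies.

For the second identity put $\kk=\kk(A')$, so that $\kk'=\kk(A)$. Each contains the subspace of a non-empty open region. By the Reeh-Schlieder property, $\kk+i\kk$ and $\kk'+i\kk'$ are dense. Thus $\kk$ is a standard subspace: $\kk+i\kk$ is dense and $\kk\cap i\kk=0$. For such a subspace the Tomita operator $S(\psi+i\chi)=\psi-i\chi$, with $\psi,\chi\in\kk$, is closed. It has polar decomposition $J\Delta^{1/2}$, its fixed vectors form $\kk$, and its adjoint is the Tomita operator of $\kk'$. The fact we need is
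\be
(\kk\otimes\kk)'=\kk'\otimes\kk',\label{tensor}
\ee
where the products denote closed real spans in $\mathfrak h\otimes\mathfrak h$. This is known \cite{LMR}, and the proof is short.

The operator $\Delta^{1/2}\otimes\Delta^{1/2}$ is essentially self-adjoint on the algebraic product of the domains. So the closure of $S\otimes S$ is $S_2=(J\otimes J)(\Delta\otimes\Delta)^{1/2}$, and $S_2^*$ is the closure of $S^*\otimes S^*$. If $S_2\Psi=\Psi$, approximate $\Psi$ in the graph norm by finite sums $\Psi_n$ of product vectors from the domain of $S$. The vectors $\frac12(\Psi_n+S_2\Psi_n)$ are real combinations of products from $\kk$, and they converge to $\Psi$. The fixed vectors of $S_2$ are therefore exactly $\kk\otimes\kk$, and $S_2$ is its Tomita operator. In the same way $S_2^*$ is the Tomita operator of $\kk'\otimes\kk'$. This proves (\ref{tensor}).

The exchange of the two factors preserves both sides of (\ref{tensor}). Restricting to symmetric vectors gives $\KK(A')'=\KK(A)$.

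\end{document}
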